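\documentclass{article}
\usepackage{mathtools}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[noadjust]{cite}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\F_q}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathbf H}
\newcommand{\II}{\mathbf I}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dbl}{dbl}
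\DeclareMathOperator{\GL}{GL}

\title{A converse to the generalized ball-covering bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized packing--covering inequality and the ball-covering bound estimate the generalized covering radii $R_t(\C)$ of a linear code from below. Both can be off by a factor proportional to the redundancy $\rho$. We prove a two-sided estimate. Let $\bar d_j$ be the least number of pairwise non-proportional nonzero coordinates of a $j$-dimensional subcode of $\C^\perp$, and let $\Lambda_t=\max_j tj/(t+\log_q\bar d_j)$. Then
$\Lambda_t\le R_t(\C)\le K\Lambda_t\log^5(2\rho)$,
where $K$ does not depend on the code, the field or the order. A factor of order $\log^2\rho$ is unavoidable. Consequences include an estimate for all covering radii of all cyclic codes, and an almost optimal bound for Waring's problem in finite fields of fixed characteristic. The proof uses Shannon entropy and rests on a Freiman--Ruzsa type theorem whose constant is the same for all finite fields.
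\end{abstract}

\section{Introduction}

The covering radius $R(\C)$ of a linear code $\C\subseteq\Fq^n$ is the largest Hamming distance from a vector of $\Fq^n$ to $\C$. Two elementary arguments bound it from below. If $\C$ has minimum distance $d$, a packing argument gives $R(\C)\ge\lfloor(d-1)/2\rfloor$. If $\C$ has redundancy $\rho$, a counting argument shows that a Hamming ball of radius $R(\C)$ has at least $q^\rho$ elements; this is the ball-covering bound. General upper bounds, such as those of Delsarte and Tiet\"av\"ainen, are expressed through the weights of the dual code; see~\cite{CHLL}. These lower and upper bounds are often far apart.

The minimum distance is the first of the generalized Hamming weights $d_t(\C)$ of Wei~\cite{Wei}. In the same way, $R(\C)$ is the first of the generalized covering radii $R_t(\C)$ of Elimelech, Firer and Schwartz~\cite{EFS}, which count the columns of a parity-check matrix needed to span any $t$ given syndromes. The best asymptotic rate for a prescribed relative value of $R_t$ is known~\cite{LSW}. For a given code, however, the radii are hard to estimate. Reed--Muller codes~\cite{EWS}, BCH codes~\cite{XYZ} and Melas codes~\cite{LX} have each required their own arguments, and upper bounds in terms of generalized weights have been studied for chained codes~\cite{JL,LR}.

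A link between the two hierarchies, valid for all codes, was conjectured in~\cite{EFS}, namely $d_t(\C)\le2R_t(\C)+2$. After partial results in~\cite{YS,EZ}, it was proved by Alfarano, Marino, Neri and Trombetti~\cite{AMNT2}. As pointed out in~\cite{YS,AMNT2}, such a link turns information about weights into information about radii. It only yields lower bounds, though, and these can be very weak. For instance, the direct sum of the binary Hamming code of redundancy $m$ and the zero code of length $m$ has covering radius $m+1$. For this code the packing argument gives $1$, and the ball-covering bound gives at most $3$.

In this paper we show that a variant of the weight hierarchy of the dual code determines every generalized covering radius, from both sides, up to a polylogarithmic factor. Call the \emph{reduced length} of a code the number of columns that remain in a generator matrix after deleting the zero columns and keeping one column from each class of proportional ones. Let $\bar d_j(\C^\perp)$ be the least reduced length of a $j$-dimensional subcode of $\C^\perp$, and set
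\begin{equation}\label{eq:Lambda}
\Lambda_t(\C):=\max_{1\le j\le\rho}\ \frac{tj}{t+\log_q\bar d_j(\C^\perp)}.
\end{equation}

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that, for every prime power $q$, every linear code $\C$ over $\Fq$ with redundancy $\rho$, and every $1\le t\le\rho$,
$$
\Lambda_t(\C)\le R_t(\C)\le K\,\Lambda_t(\C)\log^5(2\rho).
$$
\end{theorem}

The first inequality is a crude form of the ball-covering bound, applied to all projections of the columns of a parity-check matrix. The second says that a projection with few distinct points is essentially the only reason for a covering radius to be large. In the language of~\cite{AMNT1}, this characterizes generalized saturating sets approximately by the sizes of their projections. To our knowledge the statement is new even for $t=1$ and $q=2$.

The trivial bound $R_t(\C)\le\rho$ gives the same statement with the factor $1+t^{-1}\log_q\bar d_\rho(\C^\perp)$, which can be of order $\rho$. Theorem~\ref{thm:main} thus concerns codes that are long compared with their redundancy. We do not determine the best exponent of the logarithm, but Proposition~\ref{prop:example} shows that it is at least $2$.

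We derive three consequences. Large ordinary generalized weights of $\C^\perp$ force all covering radii of $\C$ to be small (Corollary~\ref{cor:weights}). For a cyclic code, the radii can be read off, up to the same factor, from the divisors of the generator polynomial (Corollary~\ref{cor:cyclic}). Finally, let $\Gamma$ be a multiplicative subgroup of size $|\F|^\delta$ that generates a finite field $\F$ of fixed characteristic. Then every element of $\F$ is a sum of at most a constant times $\delta^{-1}\log^4(2/\delta)$ elements of $\Gamma$ (Corollary~\ref{cor:waring}). At least $1/(2\delta)$ summands are needed, while the bound of Cochrane and Cipra~\cite{CC}, which holds in every characteristic, is exponential in $1/\delta$; see also~\cite{Skresanov}.

The form of Theorem~\ref{thm:main} is borrowed from the geometry of numbers. Kannan and Lov\'asz~\cite{KL} compared the covering radius of a lattice with the volume bounds for its projections. The two agree up to a polylogarithmic factor, by Regev and Stephens-Davidowitz~\cite{RS} for the Euclidean norm and by Reis and Rothvoss~\cite{RR} in general.

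Our methods come instead from the proof of Marton's conjecture by Gowers, Green, Manners and Tao~\cite{GGMT1,GGMT2}. Over $\F_2$, Cohen~\cite{Cohen} and Park~\cite{Park} deduced from that theorem that entropy is almost additive under independent sums, modulo a subspace of controlled dimension. Proposition~\ref{prop:growth}(1) below is a statement of the same kind. Two further difficulties arise here. First, the constants in~\cite{GGMT2} depend on the characteristic. Second, we must reach every syndrome starting from sets whose density is exponentially small in $\rho$, whereas the Bogolyubov-type theorems of~\cite{Sanders,PRS} give nothing below density $2^{-\sqrt\rho}$.

\subsection*{Outline of the proof}
Let $S\subseteq\F_{q^t}^\rho$ consist of all scalar multiples of the columns of a parity-check matrix. Then $R_t(\C)$ is the least $r$ such that every vector is a sum of $r$ elements of $S$. We follow the entropy of a sum of independent random elements of $S$. A random vector is called $\delta$-thick if its image in each quotient space has at least a fraction $\delta$ of the largest possible entropy.

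\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*,align=left]
\item \emph{An inverse theorem.} We apply a random matrix of $\GL_b$ to $b$ independent copies of a random vector and reveal the outputs one at a time. On average, an output has small doubling once the earlier ones are known. This gives a short proof of an inverse theorem with a constant independent of the field.
\item \emph{Almost linear growth.} By Step~1, the conditioned outputs are close to uniform distributions on cosets of subspaces, and sums of subspaces are easy to analyse. We deduce that a sum of roughly $1/\delta$ copies of a $\delta$-thick vector is $2/3$-thick. The same argument proves a dual statement, in which sums are replaced by conditioning on differences.
\item \emph{Reaching almost full entropy.} The dual statement shows that each further $2/3$-thick summand removes an inverse polylogarithmic fraction of the missing entropy.
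\item \emph{From projections to entropy.} A minimax argument produces one thick random element of $S$ from the sizes of the projections of $S$. By Galois symmetry, only projections defined over $\Fq$ matter.
\end{enumerate}

Table~\ref{tab:roadmap} lists the steps and their contributions to the exponent $5$.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\hline
Step & Treated in & Power of $\log(2\rho)$\\
\hline
Inverse theorem & Theorem~\ref{thm:inverse} & $0$\\
From $\delta$-thick to $2/3$-thick & Corollary~\ref{cor:kappa} & $3/2$\\
From $2/3$-thick to almost full entropy & Theorem~\ref{thm:mixing} & $5/2$\\
From projections to a thick source & Lemma~\ref{lem:minimax} & $1$\\
\hline
\end{tabular}
\caption{The steps of the proof and their losses.}
\label{tab:roadmap}
\end{table}

\section{Preliminaries}\label{sec:prelim}

This section restates Theorem~\ref{thm:main} as a question about sumsets and proves its easy half. It then sets up the entropy calculus used in the rest of the paper.

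\begin{notation}
We write $[n]:=\{1,\ldots,n\}$. Logarithms without a subscript are in base $2$, and all constants implied by $O(\cdot)$ are absolute. Let $S$ be a subset and $W$ a subspace of a vector space $V$. Then $S/W$ is the image of $S$ in $V/W$, and $rS$ is the set of sums of $r$ elements of $S$. A \textbf{cone} is a nonempty subset closed under multiplication by all scalars, including $0$.
\end{notation}

\subsection{Linear codes, reduced weights and covering radii}

Let $\C\subseteq\Fq^n$ be a linear code of \textbf{redundancy} $\rho:=n-\dim\C\ge1$. Fix a parity-check matrix $H\in\Fq^{\rho\times n}$, with columns $h_1,\ldots,h_n$. Its rows span the dual code $\C^\perp$.

\begin{definition}
For $t\in[\rho]$, the \textbf{generalized covering radius} $R_t(\C)$ is the least $r$ such that any $t$ vectors of $\Fq^\rho$ lie in the span of some set of at most $r$ columns of $H$. For $j\in[\rho]$, the \textbf{generalized Hamming weight} $d_j(\C^\perp)$ is the least support size of a $j$-dimensional subcode of $\C^\perp$, and the \textbf{reduced weight} $\bar d_j(\C^\perp)$ is the least reduced length of such a subcode. We put $d_0(\C^\perp):=0$.
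\end{definition}

Let $W$ be a proper subspace of $\Fq^\rho$, of codimension $j$. Denote by $P(W)$ the number of distinct one-dimensional subspaces of $\Fq^\rho/W$ spanned by images of columns of $H$, and set
$$
\Lambda_t(W):=\frac{tj}{t+\log_qP(W)}.
$$
The $j$-dimensional subcodes of $\C^\perp$ are generated by the matrices $AH$ with $A\in\Fq^{j\times\rho}$ of rank $j$. The reduced length of such a subcode is $P(\ker A)$. Hence, $\Lambda_t(\C)=\max_W\Lambda_t(W)$.

Set $Q:=q^t$ and consider the cone $S_t:=\bigcup_{i\in[n]}\F_Qh_i\subseteq\F_Q^\rho$. Expanding a vector of $\F_Q^\rho$ in a basis of $\F_Q$ over $\Fq$ gives $t$ vectors of $\Fq^\rho$. As shown in~\cite[Lemma~7]{EFS}, it follows that
\begin{equation}\label{eq:sumset}
R_t(\C)=\min\{r: rS_t=\F_Q^\rho\}.
\end{equation}

\begin{lemma}\label{lem:projection}
Let $W\subseteq\Fq^\rho$ have codimension $j\ge1$, and let $W_Q$ be its $\F_Q$-span. Then
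$$
\tfrac12\le\Lambda_t(W)\le R_t(\C)\le\rho
\qquad\text{and}\qquad
|S_t/W_Q|\ge Q^{\,j/(2\Lambda_t(W))}.
$$
\end{lemma}

\begin{proof}
Write $P:=P(W)$, so that $1\le P\le q^j$ and $QP=Q^{j/\Lambda_t(W)}$. In particular, $\Lambda_t(W)\ge tj/(t+j)\ge1/2$. Two vectors defined over $\Fq$ are proportional over $\F_Q$ only if they are proportional over $\Fq$. Thus, $|S_t/W_Q|=1+(Q-1)P$, and
$$
(QP)^{1/2}\le\max\{Q,P\}\le|S_t/W_Q|\le QP.
$$
This proves the last claim. With $r:=R_t(\C)$, \eqref{eq:sumset} gives $Q^j\le|S_t/W_Q|^r\le(QP)^r$, so $r\ge\Lambda_t(W)$. Finally, $r\le\rho$ because some $\rho$ columns of $H$ form a basis.
\end{proof}

\subsection{Entropy and sources}

From here to the end of Section~\ref{sec:growth}, $\F$ is an arbitrary finite field and $V$ is a finite-dimensional $\F$-vector space. Random variables take finitely many values, and $U_T$ is uniform on the set $T$. Shannon entropy $\HH$ and mutual information $\II$ are taken in base $|\F|$, so that $\HH(U_W)=\dim W$ for a subspace $W$. We use \textbf{submodularity} in the following form, and also conditionally: if $C$ is both a function of $A$ and a function of $B$, then
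\begin{equation}\label{eq:submod}
\HH(A,B)+\HH(C)\le\HH(A)+\HH(B).
\end{equation}
In particular, writing $X/W$ for the image in $V/W$ of a $V$-valued random variable $X$, we have
\begin{equation}\label{eq:submod-spaces}
\HH\bigl(X/(W_1\cap W_2)\bigr)+\HH\bigl(X/(W_1+W_2)\bigr)\le\HH(X/W_1)+\HH(X/W_2).
\end{equation}

\begin{definition}
A \textbf{source} on $V$ is a $V$-valued random variable $X$ together with a second random variable $Z$, its \textbf{side information}. We denote the source by $X$ alone. Its \textbf{fibres} are the random variables $X_z:=(X\mid Z=z)$, and averages over fibres are weighted by the law of $Z$. The \textbf{entropy} and the \textbf{deficiency} of $X$ are
$$
\ent(X):=\HH(X\mid Z),\qquad \df(X):=\dim V-\ent(X).
$$
\end{definition}

An ordinary random variable is a source with constant side information. We identify two sources if the law of a random fibre, taken up to translation, has the same distribution for both. Thus, we may subtract a function of $Z$ from $X$, and we may discard side information that is independent of everything else. A source is \textbf{balanced} if $\lambda X=X$ in this sense for all $\lambda\in\F^*$.

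Let $X$ and $Y$ be sources on $V$, with side information $Z$ and $Z'$. Let $W\subseteq V$ be a subspace and $\pi\colon V\to W$ a linear projection. We use four operations. In the last two, the pairs $(X,Z)$ and $(Y,Z')$ are always taken to be independent, also when $X=Y$.
\begin{center}
\begin{tabular}{llll}
\hline
Source & Space & Random variable & Side information\\
\hline
$X/W$ & $V/W$ & $X/W$ & $Z$\\
$X|_W$ & $W$ & $\pi(X)$ & $(Z,X/W)$\\
$X+Y$ & $V$ & $X+Y$ & $(Z,Z')$\\
$X\wedge Y$ & $V$ & $X$ & $(Z,Z',X-Y)$\\
\hline
\end{tabular}
\end{center}
These operations respect the identification above and commute with multiplication by nonzero scalars. Hence, they preserve balancedness. The last two are the operations of channel polarization~\cite{Arikan}, and both are commutative and associative. We write $X^{+k}$ and $X^{\wedge k}$ for their $k$-fold iterates. In terms of independent copies $(X_i,Z_i)$, the source $X^{\wedge k}$ is $X_1$, with side information consisting of all $Z_i$ and all differences $X_1-X_i$.

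A \textbf{refinement} of a source is obtained by enlarging its side information. Refining $X$ cannot increase $\ent(X/W)$, $\ent(X|_W)$ or $\ent(X+Y)$. For $m\le b$, the source $X^{+m}$ is a refinement of $X^{+b}$, and $X^{\wedge b}$ is a refinement of $X^{\wedge m}$. Finally, we define the \textbf{gain}
$$
\gamma(X,Y):=\ent(X+Y)-\ent(Y).
$$

\begin{lemma}\label{lem:calculus}
Let $X,Y$ be sources on $V$, let $W\subseteq V$ be a subspace, and let $k\ge1$.
\begin{enumerate}[label=(\arabic*)]
\item $\ent(X)=\ent(X|_W)+\ent(X/W)$, and likewise for $\df$.
\item $(X+Y)/W=X/W+Y/W$ and $(X\wedge Y)|_W=X|_W\wedge Y|_W$.
\item If $Y$ is balanced, then $\ent(X+Y)+\ent(X\wedge Y)=\ent(X)+\ent(Y)$, and likewise for $\df$.
\item $0\le\gamma(X/W,Y/W)\le\gamma(X,Y)$.
\item $\gamma(X^{+k},Y)\le k\gamma(X,Y)$ and $\gamma(X,Y^{\wedge k})\le k\gamma(X,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All entropies below are conditioned on the side information of the copies of $X$ and $Y$ involved. Item~(1) is the chain rule. The first identity in~(2) is clear. The second holds because $(X-Y,X/W)$ and $(X/W,Y/W,\pi(X)-\pi(Y))$ determine each other. Item~(3) follows from $\HH(X,Y)=\HH(X-Y)+\HH(X\mid X-Y)$ and $-Y=Y$.

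We have $\gamma(X,Y)=\II(X;X+Y)$. Data processing therefore gives~(4), as well as the Kaimanovich--Vershik inequality $\gamma(X,Y+Y')\le\gamma(X,Y)$ for every source $Y'$; see~\cite{KV}. Adding the copies of $X$ one at a time gives the first part of~(5). For the second, $X$ is independent of the differences $Y_1-Y_i$, so
$$
\gamma(X,Y^{\wedge k})=\II(X;X+Y_1,\ldots,X+Y_k)=\HH(X+Y_1,\ldots,X+Y_k)-\sum_{i=1}^k\HH(Y_i)\le k\gamma(X,Y).
$$
\end{proof}

\begin{definition}
Let $0\le\theta\le1$. A source $X$ on $V$ is \textbf{$\theta$-thick} if $\ent(X/W)\ge\theta\dim(V/W)$ for all subspaces $W$. It is \textbf{$\theta$-thin} if $\ent(X|_W)\le\theta\dim W$ for all subspaces $W$.
\end{definition}

Refinements of a $\theta$-thin source are $\theta$-thin, and a source with a $\theta$-thick refinement is $\theta$-thick. If $X$ is $\theta$-thick, so are $X/W$ and $X+Y$. The next lemma is one step of the usual Harder--Narasimhan construction.

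\begin{lemma}\label{lem:split}
For every source $X$ on $V$ and every $\theta\in[0,1]$, there is a subspace $W$ such that $X|_W$ is $\theta$-thick and $X/W$ is $\theta$-thin.
\end{lemma}

\begin{proof}
Let $W$ minimize $\ent(X/W)+\theta\dim W$. For $W'\subseteq W$, the entropy of $(X|_W)/W'$ is
$$\ent(X/W')-\ent(X/W)\ge\theta\dim(W/W').$$
For $W'\supseteq W$, the entropy of $(X/W)|_{W'/W}$ is $\ent(X/W)-\ent(X/W')\le\theta\dim(W'/W)$.
\end{proof}

\subsection{Ruzsa distance}

The \textbf{Ruzsa distance} between two sources on $V$ is
$$
\dist(X,Y):=\ent(X+(-Y))-\tfrac12\ent(X)-\tfrac12\ent(Y).
$$
It is the average of the distances between independently chosen fibres. For ordinary random variables it is nonnegative, symmetric, and satisfies the triangle inequality~\cite{Ruzsa,Tao}.

For an ordinary random variable $X$, set
$$
\tau(X):=\min_W\dist(X,U_W),\qquad
\dbl(X):=\E_{\lambda\in\F^*}\dist(X,\lambda X),
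$$
where $W$ runs over the subspaces of $V$. For a source, $\tau$ and $\dbl$ are defined by averaging over its fibres. The subspace $W$ may thus depend on the fibre, and $\dbl$ compares each fibre with its own dilates. The triangle inequality gives, for any two sources,
\begin{equation}\label{eq:lipschitz}
\tau(X)\le\tau(Y)+\dist(X,Y).
\end{equation}
Since $\ent(X+U_W)=\ent(X/W)+\dim W$, we also have
\begin{equation}\label{eq:dist-subspace}
2\dist(X,U_W)=\ent(X/W)+\df(X|_W).
\end{equation}
Taking $W=0$ and $W=V$ shows that $2\tau(X)\le\min\{\ent(X),\df(X)\}$.

\section{An inverse theorem over every finite field}\label{sec:inverse}

The goal of this section is to bound $\tau$ by an absolute multiple of $\dbl$. We first study a random linear change of variables on several copies of a source. The same construction will be used again in Section~\ref{sec:growth}.

\subsection{Random changes of basis}

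Let $X$ be a balanced source on $V$, let $b\ge2$, and let $(X_i,Z_i)$, $i\in[b]$, be independent copies of it. For $g\in\GL_b(\F)$ and $j\in[b]$, put $Y_j:=\sum_ig_{ji}X_i$. Let $Y^{g,j}$ be the source $Y_j$ with side information $(Z_1,\ldots,Z_b,Y_1,\ldots,Y_{j-1})$. Writing $\E_g$ for the uniform average over $\GL_b(\F)$, set
$$
e_j:=\E_g\ent(Y^{g,j}).
$$

Item~(2) of the next lemma is the fibring inequality of~\cite{GGMT1}. The use of conditionally independent copies in item~(3) comes from the entropic Balog--Szemer\'edi--Gowers lemma of~\cite{Tao}.

\begin{lemma}\label{lem:basis}
With the above notation, the following hold.
\begin{enumerate}[label=(\arabic*)]
\item For all $g$ and $j$ there are $m,m'\in[b]$ such that $Y^{g,j}$ is a refinement of $X^{+m}$ and $X^{\wedge m'}$ is a refinement of $Y^{g,j}$. In particular,
$\ent(X^{\wedge b})\le\ent(Y^{g,j})\le\ent(X^{+b})$.
\item For all $g$,
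$$
\sum_{j=1}^b\ent(Y^{g,j})=b\ent(X)
\qquad\text{and}\qquad
\sum_{j=1}^b\ent(Y^{g,j}+Y^{g,j})\le b\ent(X+X).
$$
\item For $2\le j\le b$, we have $\E_g\dbl(Y^{g,j})\le3(e_{j-1}-e_j)$. In particular, $e_1\ge\cdots\ge e_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $X$ is balanced, $Y_j$ with side information $(Z_1,\ldots,Z_b)$ is the source $X^{+m}$, where $m$ is the weight of the $j$-th row of $g$. For the other claim, add all $Y_l$ with $l\ne j$ to the side information. Let $u$ be the $j$-th column of $g^{-1}$. The rows of $g$ other than the $j$-th span the linear forms on $\F^b$ that vanish at $u$. Hence, knowing these $Y_l$ amounts to knowing the $X_i$ with $u_i=0$ and the differences of the $u_i^{-1}X_i$ with $u_i\ne0$. Moreover, $Y_j-u_i^{-1}X_i$ is then known whenever $u_i\ne0$. The resulting source is therefore $X^{\wedge m'}$, where $m'$ is the weight of $u$.

(2) The identity is the chain rule, since $g$ is invertible. Take a second, independent family $(X_i',Z_i')$ and define $Y'_j$ from it with the same $g$. Conditionally on all $Z_i$ and $Z_i'$,
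$$
b\ent(X+X)=\HH\bigl((Y_j+Y_j')_{j\in[b]}\bigr)\ge\sum_{j=1}^b\HH\bigl(Y_j+Y'_j\mid (Y_l,Y'_l)_{l<j}\bigr),
$$
which is the required inequality.

(3) Regard $g$ as a uniform random variable, independent of the $(X_i,Z_i)$. Set
$$
A:=Y_j,\qquad B:=Y_{j-1},\qquad T:=(g,Z_1,\ldots,Z_b,Y_1,\ldots,Y_{j-2}).
$$
An invertible operation on rows $j-1$ and $j$ does not change the law of $g$. Therefore,
\begin{equation}\label{eq:symmetry}
\HH(\alpha A+\beta B\mid T)=e_{j-1}\qquad\text{for all }(\alpha,\beta)\in\F^2\setminus\{(0,0)\}.
\end{equation}
Let $A'$ be a conditionally independent copy of $A$ given $(B,T)$. Then $\HH(A,A',B\mid T)=e_{j-1}+2e_j$. Fix $\lambda\in\F^*$. The variable
$$
A-\lambda A'=(A-\lambda B)-\lambda(A'-B)
$$
is a function of $(A,A')$ and also of $(A-\lambda B,A'-B)$. These two pairs together determine $(A,A',B)$. By~\eqref{eq:symmetry}, each pair has entropy at most $2e_{j-1}$ given $T$. Thus, \eqref{eq:submod} yields
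$$
\HH(A-\lambda A'\mid B,T)\le\HH(A-\lambda A'\mid T)\le3e_{j-1}-2e_j.
$$
Subtract $\HH(A\mid B,T)=e_j$ and average over $\lambda$. The left-hand side becomes $\E_g\dbl(Y^{g,j})$, which proves~(3).
\end{proof}

\subsection{Sources of small doubling}

For a fixed prime field, the next theorem follows from~\cite{GGMT1,GGMT2}, with a constant depending on that field. We need a constant that does not. We use the extremal set-up of~\cite{GGMT1}, with Lemma~\ref{lem:basis}(3) replacing the part of that argument that depends on the characteristic.

\begin{theorem}\label{thm:inverse}
Let $K_0:=2^{15}$. Every source $Y$ on $V$ satisfies $\tau(Y)\le K_0\dbl(Y)$.
\end{theorem}

\begin{proof}
For a balanced source $X$, put $\Delta(X):=\gamma(X,X)=\dist(X,X)$. Let $M$ be the supremum of $\tau(X)-K_0\Delta(X)$ over all balanced sources on $V$. It is finite, since $\tau\le\dim V$.

Let $Y$ be an ordinary random variable and let $\lambda\in\F^*$ be uniform and independent of $Y$. Then $\lambda Y$, with side information $\lambda$, is a balanced source $\widetilde Y$ with $\tau(\widetilde Y)=\tau(Y)$ and $\Delta(\widetilde Y)=\dbl(Y)$. Applying this to each fibre, we find that every source $Y$ satisfies
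\begin{equation}\label{eq:M}
\tau(Y)\le M+K_0\dbl(Y).
\end{equation}
It suffices to prove that $M\le0$. Assume that $M>0$.

\medskip\noindent\textbf{Choice of an almost extremal source.}
Suppose that an ordinary random variable $Y$ has $\dbl(Y)=0$, and let $Y'$ be an independent copy. Then $Y-Y'$ is independent of $Y'$, so the law of $Y-y$ is the same for all $y$ in the support. Hence, $Y$ is uniform on a coset of an additive subgroup $G$. Since $\dist(Y,\lambda Y)=0$, we have $|G+\lambda G|=|G|$ for all $\lambda\in\F^*$. Thus, $G$ is a subspace and $\tau(Y)=0$.

Both $\tau$ and $\dbl$ are continuous on the compact set of probability distributions on $V$. So there is $c>0$, which may depend on $V$ and $M$, such that $\tau\le M/2+c\dbl$ for ordinary random variables, and hence for sources. For a balanced source $X$, the triangle inequality through an independently chosen fibre gives $\dbl(X)\le2\Delta(X)$.

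Set $\xi:=M/(4c+2)$. Choose a balanced source $X$ with $\tau(X)-K_0\Delta(X)\ge M-\xi$, and write $\Delta:=\Delta(X)$. Then $M-\xi\le\tau(X)\le M/2+2c\Delta$, so $\Delta\ge\xi>0$. In particular,
\begin{equation}\label{eq:extremal}
\tau(X)\ge M+(K_0-1)\Delta.
\end{equation}

Let $b:=2^7$, so that $K_0=2b^2$. By Lemma~\ref{lem:calculus}(3) and~(5),
$$
\ent(X^{+(b+1)})\le\ent(X)+b\Delta,\qquad
\ent(X^{\wedge b})=\ent(X)-\gamma(X,X^{\wedge(b-1)})\ge\ent(X)-b\Delta.
$$
Let $Y$ be a refinement of some $X^{+m}$, $m\in[b]$, with $\ent(Y)\ge\ent(X)-b\Delta$. The first of these inequalities gives $\dist(X,Y)\le3b\Delta/2$. By~\eqref{eq:lipschitz} and~\eqref{eq:extremal}, every such $Y$ satisfies
\begin{equation}\label{eq:near}
\tau(Y)\ge M+(K_0-2b)\Delta.
\end{equation}

\medskip\noindent\textbf{The sums of $X$ grow slowly.}
For $0\le i\le7$, put $S_i:=X^{+2^i}$ and $\Delta_i:=\Delta(S_i)$. Apply Lemma~\ref{lem:basis}(2) to two copies of $S_i$ and the matrix with rows $(1,-1)$ and $(1,0)$. This gives
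$$
\Delta_{i+1}+\Delta(S_i\wedge S_i)\le2\Delta_i\qquad(0\le i\le 6).
$$
The source $S_i\wedge S_i$ is a balanced refinement of $S_i$. Its entropy is $2\ent(S_i)-\ent(S_{i+1})\ge\ent(X)-b\Delta$. Hence, \eqref{eq:near} and the definition of $M$ give
$$\Delta(S_i\wedge S_i)\ge(1-2b/K_0)\Delta=(1-1/b)\Delta.$$
Therefore, $\Delta_{i+1}-\Delta\le2(\Delta_i-\Delta)+\Delta/b$. By induction, $\Delta_i-\Delta\le(2^i-1)\Delta/b\le\Delta$. Summing over $0\le i\le6$, we obtain
\begin{equation}\label{eq:slow}
\ent(X^{+b})\le\ent(X)+14\Delta.
\end{equation}

\medskip\noindent\textbf{A source of smaller doubling.}
Now apply Lemma~\ref{lem:basis} to $b$ copies of $X$. Choose $j\in\{2,\ldots,b\}$ for which $\iota:=e_{j-1}-e_j$ is smallest. Then $e_l\le e_1-(l-1)\iota$ for all $l$. The mean of the $e_l$ is $\ent(X)$, and $e_1\le\ent(X)+14\Delta$ by~\eqref{eq:slow}. Hence, $(b-1)\iota/2\le14\Delta$, and
$$
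\E_g\dbl(Y^{g,j})\le3\iota\le\frac{84}{127}\Delta<\frac23\Delta.
$$
By~\eqref{eq:M}, $\E_g\tau(Y^{g,j})\le M+\frac23K_0\Delta$. On the other hand, Lemma~\ref{lem:basis}(1) shows that \eqref{eq:near} applies to every $Y^{g,j}$. As $\Delta>0$, it follows that $K_0/3\le2b$, which is false. Thus, $M\le0$.
\end{proof}

\section{Growth of entropy under sums}\label{sec:growth}

We now show that sums of a thick source approach full entropy almost as fast as possible. We begin with a single doubling, iterate it up to a constant entropy rate, and then remove the remaining deficiency. The first statements come in dual pairs, obtained by exchanging $+$ with $\wedge$ and $\ent$ with $\df$. Both members of each pair are needed.

\subsection{A single doubling}

Set $K_1:=6K_0+1$.

\begin{proposition}\label{prop:doubling}
Let $X$ be a balanced source on $V$, let $b\ge2$, and let $0<\theta<1$.
\begin{enumerate}[label=(\arabic*)]
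\item If $X^{+b}$ is $\theta$-thin, then
$\ent(X+X)\ge(2-\theta)\ent(X)-K_1\ent(X^{+b})/b$.
\item If $X^{\wedge b}$ is $(1-\theta)$-thick, then
$\df(X\wedge X)\ge(2-\theta)\df(X)-K_1\df(X^{\wedge b})/b$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the sources $Y^{g,j}$ of Lemma~\ref{lem:basis}. For $j\ge2$, Theorem~\ref{thm:inverse} gives $\E_g\tau(Y^{g,j})\le3K_0(e_{j-1}-e_j)$. For $j=1$, we have $2\E_g\tau(Y^{g,1})\le\min\{e_1,\dim V-e_1\}$. The sum over $j$ telescopes, and $\ent(X^{\wedge b})\le e_b\le e_1\le\ent(X^{+b})$. Hence,
\begin{equation}\label{eq:total-error}
2\,\E_g\sum_{j=1}^b\tau(Y^{g,j})\le K_1\min\bigl\{\ent(X^{+b}),\df(X^{\wedge b})\bigr\}.
\end{equation}

Fix $g$ and $j$, and write $Y:=Y^{g,j}$. For a fibre $Y_z$, choose a subspace $W$ attaining $\tau(Y_z)$. Put $\alpha:=\ent(Y_z/W)$ and $\beta:=\df(Y_z|_W)$. These numbers are nonnegative, and by~\eqref{eq:dist-subspace},
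$$
\alpha+\beta=2\tau(Y_z),\qquad \dim W=\ent(Y_z)-\alpha+\beta.
$$
The image of $Y+Y_z$ in $V/W$ has entropy at least $\ent(Y/W)$. The source $(Y+Y_z)|_W$ has entropy at least $\ent(Y_z|_W)$, as one sees by revealing the first summand. Therefore,
\begin{equation}\label{eq:one-fibre}
\ent(Y+Y_z)\ge\ent(Y/W)+\dim W-\beta.
\end{equation}

In case~(1), the source $Y$ is $\theta$-thin by Lemma~\ref{lem:basis}(1). So $\ent(Y/W)\ge\ent(Y)-\theta\dim W$, and \eqref{eq:one-fibre} gives
$$
\ent(Y+Y_z)\ge\ent(Y)+(1-\theta)\dim W-\beta\ge\ent(Y)+(1-\theta)\ent(Y_z)-2\tau(Y_z).
$$
Averaging over $z$, we get $\ent(Y+Y)\ge(2-\theta)\ent(Y)-2\tau(Y)$. Now sum over $j$ and average over $g$. Lemma~\ref{lem:basis}(2) and~\eqref{eq:total-error} give the claim.

In case~(2), the source $Y$ is $(1-\theta)$-thick by Lemma~\ref{lem:basis}(1). So $\ent(Y/W)\ge(1-\theta)\dim(V/W)$, and \eqref{eq:one-fibre} gives
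$$
\df(Y+Y_z)\le\theta\dim(V/W)+\beta\le\theta\df(Y_z)+2\tau(Y_z).
$$
Averaging and summing as before, we get $b\df(X+X)\le\theta b\df(X)+K_1\df(X^{\wedge b})$. The claim follows from Lemma~\ref{lem:calculus}(3).
\end{proof}

\subsection{Reaching a constant entropy rate}

\begin{proposition}\label{prop:growth}
Let $0<\delta\le1$ and $0<\theta<1$. Let $J$ be a positive integer with
\begin{equation}\label{eq:J}
(2-\theta)^J\delta>K_1J\theta,
\end{equation}
and set $k:=2^J$. Let $X$ be a balanced source on $V$.
\begin{enumerate}[label=(\arabic*)]
\item If $X$ is $\delta$-thick, then $X^{+k}$ is $\theta$-thick.
\item If $X$ is $(1-\delta)$-thin, then $X^{\wedge k}$ is $(1-\theta)$-thin.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $X^{+k}$ is not $\theta$-thick. By Lemma~\ref{lem:split}, there is $W\ne V$ such that $X^{+k}/W$ is $\theta$-thin. Replace $X$ by $X/W$. We may then assume that $V\ne0$, that $\ent(X)\ge\delta\dim V$, and that $X^{+k}$ is $\theta$-thin.

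Put $a_i:=2^{-i}\ent(X^{+2^i})$ for $0\le i\le J$. For $i<J$, Proposition~\ref{prop:doubling}(1), applied to $X^{+2^i}$ with $b=2^{J-i}$, gives
$$
a_{i+1}\ge(1-\theta/2)a_i-K_1a_J/2.
$$
Hence, $a_J\ge(1-\theta/2)^Ja_0-K_1Ja_J/2$, and so $(2-\theta)^Ja_0\le K_1J\,2^Ja_J$. Since $a_0\ge\delta\dim V$ and $2^Ja_J\le\theta\dim V$, this contradicts~\eqref{eq:J}.

(2) Suppose that $X^{\wedge k}$ is not $(1-\theta)$-thin. By Lemma~\ref{lem:split}, there is $W\ne0$ such that $X^{\wedge k}|_W=(X|_W)^{\wedge k}$ is $(1-\theta)$-thick. Replace $X$ by $X|_W$ and $V$ by $W$, and put $a_i:=2^{-i}\df(X^{\wedge2^i})$. Again $a_0\ge\delta\dim V$ and $2^Ja_J\le\theta\dim V$. Proposition~\ref{prop:doubling}(2) gives the same recursion as above, and hence the same contradiction.
\end{proof}

\begin{corollary}\label{cor:kappa}
There is an absolute constant $K_2\ge1$ with the following property. For every $0<\delta\le1$ there is a positive integer
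$$
\kappa(\delta)\le K_2\,\delta^{-1}\log^{3/2}(2/\delta)
$$
such that, for every balanced source $X$:
\begin{enumerate}[label=(\arabic*)]
\item if $X$ is $\delta$-thick, then $X^{+\kappa(\delta)}$ is $2/3$-thick;
\item if $X$ is $(1-\delta)$-thin, then $X^{\wedge\kappa(\delta)}$ is $1/3$-thin.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Proposition~\ref{prop:growth} three times. Note that $(2-1/J)^J\ge2^{J-1}$. So \eqref{eq:J} holds for $J_1:=\lfloor\log(K_1/\delta)\rfloor+2$ and $\theta=1/J_1$. This replaces the parameter $\delta$ by $1/J_1$, using $2^{J_1}\le4K_1/\delta$ copies. The same step, with $J_2:=\lfloor\log(K_1J_1)\rfloor+2$, replaces $1/J_1$ by $1/J_2$, using $2^{J_2}\le4K_1J_1$ copies.

Since $4/3>2^{1/3}$, there is an absolute constant $J_0$ with $(4/3)^J\ge K_1J2^{J/3}$ for all $J\ge J_0$. For $J_3:=\max\{J_0,\lceil3\log J_2\rceil\}$, condition~\eqref{eq:J} then holds with $1/J_2$ in place of $\delta$ and with $\theta=2/3$. Set $\kappa(\delta):=2^{J_1+J_2+J_3}$. Then
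$$\kappa(\delta)=O(\delta^{-1}J_1J_2^3)=O(\delta^{-1}J_1^{3/2}),$$
and $J_1=O(\log(2/\delta))$.
\end{proof}

\subsection{Reaching almost full entropy}

\begin{theorem}\label{thm:mixing}
Let $0<\delta,\varepsilon\le1$, and let $X$ be a balanced $\delta$-thick source on $V$. Then $X^{+r}$ is $(1-\varepsilon)$-thick for some
$$
r=O\bigl(\delta^{-1}\log^{3/2}(2/\delta)\log^{5/2}(2/\varepsilon)\bigr).
$$
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:kappa}(1), it is enough to prove the bound $r=O(\log^{5/2}(2/\varepsilon))$ when $X$ is $2/3$-thick. We may assume that $\varepsilon<1/3$. Set
$$
c:=\frac1{12K_2\log^{3/2}(4/\varepsilon)}<\frac14.
$$
We claim that, if $\varepsilon\le\eta\le1/3$ and $Y$ is a balanced $(1-\eta)$-thick source, then $X+Y$ is $(1-(1-c)\eta)$-thick. Starting from $Y=X$, at most $\lceil c^{-1}\ln(1/\varepsilon)\rceil$ applications of the claim prove the theorem.

The hypotheses on $X$ and $Y$ pass to quotients. It therefore suffices to show that
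\begin{equation}\label{eq:contraction}
\df(X+Y)\le(1-c)\eta\dim V.
\end{equation}
Since $\df(X+Y)\le\df(Y)$, we may assume that $\df(Y)>\frac34\eta\dim V$. By Lemma~\ref{lem:split}, there is a subspace $W$ such that $Y|_W$ is $(1-\eta/2)$-thick and $Y/W$ is $(1-\eta/2)$-thin. Then
$$
\tfrac34\eta\dim V<\df(Y|_W)+\df(Y/W)\le\tfrac12\eta\dim W+\eta\dim(V/W),
$$
so $\dim(V/W)>\frac12\dim V$.

Let $k:=\kappa(\eta/2)$, and note that $k\le1/(6c\eta)$. By Corollary~\ref{cor:kappa}(2), the source $(Y/W)^{\wedge k}$ is $1/3$-thin. Lemma~\ref{lem:calculus}(4) and~(5) now give
$$
k\gamma(X,Y)\ge\gamma\bigl(X/W,(Y/W)^{\wedge k}\bigr)\ge\ent(X/W)-\ent\bigl((Y/W)^{\wedge k}\bigr)\ge\tfrac13\dim(V/W)\ge\tfrac16\dim V.
$$
Thus, $\gamma(X,Y)\ge c\eta\dim V$. Since $\df(X+Y)=\df(Y)-\gamma(X,Y)$ and $\df(Y)\le\eta\dim V$, we obtain~\eqref{eq:contraction}.
\end{proof}

\section{Upper bounds on the covering radii}\label{sec:covering}

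It remains to pass from sets to sources and back. We do this for an arbitrary cone, keeping track of its symmetries. We then prove Theorem~\ref{thm:main} and derive its consequences.

\subsection{Cones with large projections}

Different projections of a cone may be large because of different parts of it, so the uniform distribution on the cone need not be thick. The next lemma finds one source that serves all projections. It combines von Neumann's minimax theorem with the standard uncrossing argument for submodular functions.

\begin{lemma}\label{lem:minimax}
Let $V$ have dimension $\rho\ge1$ over a finite field $\F$, and let $S\subseteq V$ be a cone. Let $G$ be a group of invertible semilinear maps of $V$ that preserve $S$, and let $\sigma>0$. Suppose that
\begin{equation}\label{eq:large-proj}
|S/W|\ge|V/W|^\sigma\qquad\text{for every $G$-invariant subspace $W$.}
\end{equation}
Then there is a balanced $\delta$-thick source with values in $S$, where $\delta:=\sigma/(1+\ln\rho)$.
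\end{lemma}

\begin{proof}
For a nonempty set $T\subseteq S$ and any subspace $W$, put
$$f(T,W):=\HH(U_T/W)-\delta\dim(V/W).$$
For a probability distribution $\nu$ on the set of all subspaces, put $F(\nu):=\max_T\E_{W\sim\nu}f(T,W)$. We will show that $\min_\nu F(\nu)\ge0$. The minimax theorem then gives a random set $T$ with $\E_Tf(T,W)\ge0$ for every $W$. If $\lambda\in\F^*$ is uniform and independent, then $\lambda U_T$, with side information $(\lambda,T)$, is the required source.

The function $F$ is continuous, convex and $G$-invariant. Among its minimizers, consider those that maximize $\E_\nu(\dim W)^2$. They form a nonempty convex $G$-invariant set. Averaging over $G$, we find a $G$-invariant distribution $\nu$ in this set.

Suppose that the support of $\nu$ contains two incomparable subspaces $W_1$ and $W_2$. Remove the same small mass from each, and give that mass to each of $W_1\cap W_2$ and $W_1+W_2$. By~\eqref{eq:submod-spaces}, this does not increase $F$. It strictly increases $\E_\nu(\dim W)^2$, which is impossible. Hence, the support of $\nu$ is a chain. The group $G$ permutes this chain and preserves dimensions, so each member of the chain is $G$-invariant.

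Let $M:=\max_T\E_\nu\HH(U_T/W)$. For $i\in[\rho]$, let $p_i$ be the probability under $\nu$ that $\dim(V/W)\ge i$. If $p_i>0$, let $W^*$ be the largest member of the chain of codimension at least $i$. Let $T\subseteq S$ contain exactly one preimage of each element of $S/W^*$. For every $W\subseteq W^*$, the set $T$ injects into $V/W$, so $\HH(U_T/W)\ge\sigma i$ by~\eqref{eq:large-proj}. Thus, $M\ge p_i\sigma i$. It follows that
$$
\E_\nu\dim(V/W)=\sum_{i=1}^\rho p_i\le\frac M\sigma(1+\ln\rho)=\frac M\delta,
$$
that is, $F(\nu)\ge0$.
\end{proof}

\begin{theorem}\label{thm:cones}
In the setting of Lemma~\ref{lem:minimax}, suppose that \eqref{eq:large-proj} holds with $1/(2\rho)\le\sigma\le1$. Then $rS=V$ for some $r=O(\sigma^{-1}\log^5(2\rho))$.
\end{theorem}

\begin{proof}
Let $X$ and $\delta$ be given by Lemma~\ref{lem:minimax}. Then $\delta^{-1}=O(\sigma^{-1}\log(2\rho))$ and $\log(2/\delta)=O(\log(2\rho))$. Theorem~\ref{thm:mixing}, with $\varepsilon=1/(2\rho)$, gives $m=O(\sigma^{-1}\log^5(2\rho))$ such that $\ent(X^{+m})\ge\rho-1/2$. The source $X^{+m}$ takes values in the cone $A:=mS$. Hence, $|A|>|\F|^{\rho-1}$.

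Let $v\in V$ be nonzero. Two distinct elements $a,a'\in A$ lie in the same coset of $\F v$, so $a-a'=\lambda v$ with $\lambda\ne0$. Then $v=\lambda^{-1}a-\lambda^{-1}a'\in A+A$. As $0\in A+A$, we conclude that $(2m)S=V$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{mainagain}
There is an absolute constant $K$ such that, for every prime power $q$, every linear code $\C$ over $\Fq$ with redundancy $\rho$, and every $1\le t\le\rho$,
$$
\Lambda_t(\C)\le R_t(\C)\le K\,\Lambda_t(\C)\log^5(2\rho).
$$
\end{mainagain}

\begin{proof}
Lemma~\ref{lem:projection} gives $1/2\le\Lambda_t(\C)\le R_t(\C)\le\rho$. For the upper bound, we apply Theorem~\ref{thm:cones} over $\F=\F_Q$, where $Q=q^t$, with $V=\F_Q^\rho$ and $S=S_t$. Let $G$ be generated by the map that raises each coordinate to the power $q$. It preserves $S_t$, since it fixes the columns of $H$.

The reduced row echelon basis of a $G$-invariant subspace is fixed by $G$. So every such subspace has the form $W_Q$ with $W\subseteq\Fq^\rho$. By Lemma~\ref{lem:projection}, condition~\eqref{eq:large-proj} holds with $\sigma=1/(2\Lambda_t(\C))$, and $1/(2\rho)\le\sigma\le1$. Theorem~\ref{thm:cones} and~\eqref{eq:sumset} complete the proof.
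\end{proof}

\begin{remark}
The proof of Corollary~\ref{cor:kappa} allows any exponent greater than $1$ in place of $3/2$, at the cost of a larger $K_2$. Consequently, Theorem~\ref{thm:main} holds with any exponent greater than $4$ in place of $5$, with a constant depending only on that exponent.
\end{remark}

\subsection{Weight hierarchies, cyclic codes and Waring's problem}

We first bound the covering radii from above by the ordinary generalized weights of $\C^\perp$. By Wei duality~\cite{Wei}, these are determined by the generalized weights of $\C$. The next result therefore complements the lower bound of~\cite{AMNT2}.

\begin{corollary}\label{cor:weights}
Let $\C\subseteq\Fq^n$ be a linear code with redundancy $\rho$, and let $t\in[\rho]$. Then
$$
R_t(\C)\le K\log^5(2\rho)\,\max_{j\in[\rho]}\ \frac{tj}{t-\log_q\bigl(1-d_{j-1}(\C^\perp)/n\bigr)}.
$$
In particular, if $0<\sigma\le1$ and $d_j(\C^\perp)\ge n(1-q^{-\sigma j})$ for all $j<\rho$, then $R_t(\C)\le Kt\sigma^{-1}\log^5(2\rho)$.
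\end{corollary}

\begin{proof}
Let $W\subseteq\Fq^\rho$ have codimension $j\ge1$. All $n$ columns of $H$ lie in the union of the $P(W)$ subspaces $W+\Fq h_i$ with $h_i\notin W$. Each of these has codimension $j-1$, and so contains at most $n-d_{j-1}(\C^\perp)$ columns. Hence, $\bar d_j(\C^\perp)\ge n/(n-d_{j-1}(\C^\perp))$, and Theorem~\ref{thm:main} applies. The last claim follows from $t+\sigma(j-1)\ge\sigma j$.
\end{proof}

For a nonconstant divisor $f$ of $x^n-1$ in $\Fq[x]$, let $o(f)$ be the least $e\ge1$ such that $x^e$ is congruent to a constant modulo $f$.

\begin{corollary}\label{cor:cyclic}
Let $\C$ be a cyclic code of length $n$ over $\Fq$ whose generator polynomial $g$ has degree $\rho$, and let $t\in[\rho]$. Set
$$
L_t:=\max_f\frac{t\deg f}{t+\log_qo(f)},
$$
where $f$ runs over the nonconstant divisors of $g$ in $\Fq[x]$. Then $L_t\le R_t(\C)=O(L_t\log^5(2\rho))$.
\end{corollary}

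\begin{proof}
Identify the syndrome space with $\Fq[x]/(g)$, so that the columns of $H$ are $1,x,\ldots,x^{n-1}$. The ideal $W$ generated by a nonconstant divisor $f$ of $g$ has codimension $\deg f$ and satisfies $P(W)=o(f)$. Lemma~\ref{lem:projection} gives $1/2\le L_t\le R_t(\C)\le\rho$.

Now repeat the proof of Theorem~\ref{thm:main}, adding multiplication by $x$ to the group $G$. The proper $G$-invariant subspaces are exactly the spaces $W_Q$ with $W$ as above. Hence, \eqref{eq:large-proj} holds with $\sigma=1/(2L_t)$.
\end{proof}

When $g$ is irreducible, finding the covering radius is an instance of Waring's problem in a finite field~\cite{Helleseth}. In this case the dependence on $\rho$ can be removed.

\begin{corollary}\label{cor:waring}
Let $\Gamma$ be a subgroup of $\F_{q^m}^*$ that lies in no proper subfield, with $|\Gamma|=q^{\delta m}>1$. If $\Fq^*\subseteq\Gamma$, then every element of $\F_{q^m}$ is a sum of $O(\delta^{-1}\log^4(2/\delta))$ elements of $\Gamma$. Without this assumption, $O(p\,\delta^{-1}\log^4(2/\delta))$ elements suffice, where $p$ is the characteristic.
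\end{corollary}

\begin{proof}
Assume that $\Fq^*\subseteq\Gamma$, and regard $V:=\F_{q^m}$ as an $\Fq$-space. Then $X:=U_\Gamma$ is balanced. By~\eqref{eq:submod-spaces}, the subspaces minimizing $\HH(X/W)-\delta\dim(V/W)$ are closed under sums. The largest minimizer is therefore invariant under $\Gamma$, and hence under $\Fq[\Gamma]=\F_{q^m}$. So it is $0$ or $V$, and in both cases the minimum is $0$. Thus, $X$ is $\delta$-thick.

By Theorem~\ref{thm:mixing} with $\varepsilon=\delta/4$, there is $r=O(\delta^{-1}\log^4(2/\delta))$ such that $A:=r\Gamma$ has density $\alpha\ge|\Gamma|^{-1/4}$ in $V$. We finish with the classical estimate for character sums over $\Gamma$-invariant sets. Fix a nontrivial additive character $\chi$ of $V$, and put $a(y):=\E_{x\in A}\chi(xy)$. Then $\sum_y|a(y)|^2=1/\alpha$. The function $a$ is constant on the cosets of $\Gamma$, so $|a(y)|^2\le1/(\alpha|\Gamma|)$ for $y\ne0$. Hence,
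$$
\sum_{y\ne0}|a(y)|^3\le\alpha^{-3/2}|\Gamma|^{-1/2}\le|\Gamma|^{-1/8}<1.
$$
The number of triples in $A^3$ with sum $v$ equals $|A|^3|V|^{-1}\sum_ya(y)^3\chi(-vy)$, and is therefore positive. So $(3r)\Gamma=V$.

For the second claim, apply the first to $\F_p^*\Gamma$ over the prime field. Each element of this group is a sum of at most $p-1$ elements of $\Gamma$.
\end{proof}

\section*{Declaration on the use of AI}
This paper was written by an AI system. None of its proofs relies on a computer calculation.

\appendix
\section{A lower bound on the logarithmic factor}

The following family shows that the exponent $5$ in Theorem~\ref{thm:main} cannot be lowered below $2$.

\begin{proposition}\label{prop:example}
There are binary linear codes $\C$ of arbitrarily large redundancy $\rho$ such that
$$
R_1(\C)\ge\tfrac1{20}\,\Lambda_1(\C)\log^2\rho.
$$
\end{proposition}

\begin{proof}
Let $s\ge16$. Divide the coordinates of $\F_2^\rho$ into blocks of sizes $2^{s+i}$, for $0\le i<s$, so that $\rho=2^s(2^s-1)<4^s$. Let $S$ consist of the vectors that, for some $i$, are supported in block $i$ and have weight at most $2^i$. Take the nonzero elements of $S$ as the columns of $H$. The all-one syndrome needs at least $2^s$ columns in each block, so $R_1(\C)\ge s2^s$.

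Let $W$ have codimension $j\ge1$, and put $E:=\log|S/W|\le1+\log P(W)$. Choose $j$ unit vectors whose images form a basis of $\F_2^\rho/W$, and let $j_i$ of them lie in block $i$. The sums of at most $2^i$ of these $j_i$ vectors belong to $S$ and are distinct modulo $W$. Hence, $E\ge\min\{j_i,2^i\}$. If $j_i\ge2^i$, we also get $E\ge\log\binom{j_i}{2^i}\ge2^i\log(j_i/2^i)$.

A block with $j_i\le2^{i+s/2}$ therefore satisfies $j_i\le2^{s/2}E$. Such blocks contribute at most $s2^{s/2}E$ to $j$. A block with $j_i>2^{i+s/2}$ satisfies $2^i\le2E/s$. The sizes of these blocks sum to at most $4\cdot2^sE/s$. Since $s^2\le2^{s/2}$ for $s\ge16$, we obtain $j\le5\cdot2^sE/s$. Thus, $\Lambda_1(\C)\le5\cdot2^s/s$, and
$$
\frac{R_1(\C)}{\Lambda_1(\C)}\ge\frac{s^2}5\ge\frac{\log^2\rho}{20}.
$$
\end{proof}

\end{document}
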